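\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{duality}{Linear programming duality}
\newcommand{\spoa}{\mathrm{SPoA}}
\newcommand{\poa}{\mathrm{PoA}}
\newcommand{\gee}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}

\title{A Short Proof of the Exact $k$-Strong Price of Anarchy\\ in Common Interest Resource Allocation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Letting small groups of agents revise their decisions jointly is a compromise between central and local control.
For common interest resource allocation games with $n$ agents and groups of size at most $k$, Ferguson, Paccagnan, Pradelski, and Marden showed that the worst-case equilibrium efficiency, the $k$-strong price of anarchy, is the reciprocal of the value of a linear program in $k+1$ variables.
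Their proof relaxes the equilibrium conditions and then shows that nothing was lost by analyzing a game with $n!$ rings of resources for each resource type.
In this work, we prove the same theorem without the relaxation, and hence without the rings.
We keep one multiplier for every group, so that a dual solution is already a worst-case game, and only afterwards average the multipliers over groups of equal size.
The argument also covers asymmetric collaboration structures and yields worst-case games with $\mathcal{O}(n^k)$ resources.
\end{abstract}

\section{Introduction}

When many robots, vehicles, or servers share a collection of tasks, a central planner may be too expensive to run, while agents who act alone can settle on a poor assignment.
An intermediate design gives all agents the same objective and lets any $k$ of them change their actions together.
The stable outcomes are then the $k$-strong Nash equilibria, a notion that goes back to Aumann~\cite{aumann}.
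The fraction of the optimal welfare that they guarantee is the $k$-strong price of anarchy~\cite{andelman}.

We study this quantity in resource allocation games, where Ferguson, Paccagnan, Pradelski, and Marden~\cite{ferguson} determined it exactly by a tractable linear program.
Their proof first adds up the equilibrium conditions of all groups of a given size.
This makes the program small, but a solution now only says that groups do not gain \emph{on average}.
To recover a true equilibrium, they build a ring of resources for every resource type and every ordering of the agents, and count the effect of each group's deviation across these rings.
We observe that this step disappears if one \emph{dualizes first and uses symmetry afterwards}: all that must then be symmetrized is a list of multipliers.

Exact linear programs for unilateral deviations in these games were developed by Paccagnan, Chandan, and Marden~\cite{paccagnan}, and have been extended to agents on information networks~\cite{singh}.
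For group deviations, general efficiency bounds follow from coalitional smoothness~\cite{bachrach}.
The only earlier proofs of the exact $k$-strong bound that we know of are in~\cite{ferguson} and its conference version~\cite{fergusonconf}.
Both begin with the relaxation above, as does the construction of inefficient congestion games in~\cite{fergusoncong}.

The tools we use are not new.
Reading efficiency bounds as dual solutions is the primal-dual viewpoint of Nadav and Roughgarden~\cite{nadav} and of Bil\`o~\cite{bilo}.
The closest precedent is Bil\`o's representative congestion model~\cite{bilo}, which has one resource for each pair of sets of players; our Proposition~\ref{prop:general} adapts it from unilateral to group deviations.
Averaging a solution of a symmetric linear program is also standard~\cite{bodi}.
Our contribution is to show that these two devices, used in this order, replace the relaxation and the tightness analysis of~\cite{ferguson}.

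\textbf{\textit{Organization -}}
Section~\ref{sec:prelim} sets up the model.
Section~\ref{sec:quant} contains the theorem and its entire proof, whose only outside ingredient is linear programming duality.
Section~\ref{sec:worst} gives a corollary and an example.

\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\ldots,n\}$ and take $\binom{p}{q}=0$ for $p<q$.
Integers $1\le k\le n$ are fixed.

\subsection{Resource Allocation Games}
A resource allocation problem $G$ has agents $N=[n]$, a finite set of resources $\mathcal{R}$ with values $v_r\ge 0$, and a nonempty action set $\mathcal{A}_i\subseteq 2^{\mathcal{R}}$ for each agent $i$.
A joint action $a\in\mathcal{A}=\prod_i\mathcal{A}_i$ has welfare
\begin{equation}
W(a)=\sum_{r\in\mathcal{R}} v_r\, w\big(|\{i\in N \mid r\in a_i\}|\big).
\end{equation}
As in~\cite{ferguson}, the function $w:\{0,\ldots,n\}\to\mathbb{R}_{\ge0}$ is arbitrary except that $w(0)=0$ and $w(y)>0$ for $y>0$.
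The class of all such problems is $\gee_n$.

\subsection{$k$-Strong Nash Equilibria}
A \emph{collaboration set} $\C$ is a family of nonempty groups $\Gamma\subseteq N$.
We assume that it contains every singleton and every nonempty subset of each of its members.
The case of main interest is $\C_{[k]}=\{\Gamma\subseteq N \mid 1\le|\Gamma|\le k\}$.
We write $(a'_\Gamma,a_{-\Gamma})$ for the joint action in which $\Gamma$ follows $a'$ and everyone else follows $a$.

\begin{definition}
A joint action $a$ is a $\C$-equilibrium if $W(a)\ge W(a'_\Gamma,a_{-\Gamma})$ for all $\Gamma\in\C$ and $a'\in\mathcal{A}$.
A $k$-strong Nash equilibrium is a $\C_{[k]}$-equilibrium.
\end{definition}

Every maximizer of $W$ is a $\C$-equilibrium, so we may define
\begin{equation}
\poa_{\C}(G,w)=\frac{\min\{W(a)\mid a \text{ is a $\C$-equilibrium}\}}{\max_{a\in\mathcal{A}}W(a)},
\qquad
\poa_{\C}(\gee_n,w)=\inf_{G\in\gee_n}\poa_{\C}(G,w),
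\end{equation}
with $0/0=1$.
The \emph{$k$-strong price of anarchy} is $\spoa_k=\poa_{\C_{[k]}}$.
The class in~\cite{ferguson} also contains problems with fewer than $n$ agents.
These are covered here, since adding agents whose only action is $\emptyset$ changes neither the welfare nor the $k$-strong Nash equilibria.

\subsection{Summary of Contributions}
\noindent 1) In Section~\ref{subsec:general}, we express $\poa_{\C}(\gee_n,w)$ exactly by a linear program with one multiplier per group (Proposition~\ref{prop:general}).\\
2) In Section~\ref{subsec:k}, we average these multipliers and obtain the theorem of~\cite{ferguson} for all $n$, $k$, and $w$, including the existence of a worst-case game (Theorem~\ref{thm:spoa}).\\
3) In Section~\ref{sec:worst}, we show that a worst-case game needs at most one resource per group, plus one (Corollary~\ref{cor:small}).

\section{Quantifying $k$-Strong Price of Anarchy}\label{sec:quant}

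\subsection{General Collaboration Sets}\label{subsec:general}
Consider a resource of unit value whose set of users is $S$ under $a$ and $T$ under $a'$.
When a group $\Gamma$ switches from $a$ to $a'$, the users become $(S\setminus\Gamma)\cup(T\cap\Gamma)$, so the welfare lost on this resource is
\begin{equation}
\Delta_\Gamma(S,T)=w(|S|)-w\big(|S\setminus\Gamma|+|T\cap\Gamma|\big).
\end{equation}
Thus, for any two joint actions in any problem, setting $S_r=\{i\mid r\in a_i\}$ and $T_r=\{i\mid r\in a'_i\}$ gives
\begin{equation}\label{eq:sums}
W(a)=\sum_r v_r w(|S_r|),\qquad
W(a')=\sum_r v_r w(|T_r|),\qquad
W(a)-W(a'_\Gamma,a_{-\Gamma})=\sum_r v_r\Delta_\Gamma(S_r,T_r).
\end{equation}
We combine \eqref{eq:sums} with the textbook duality theorem~\cite[Sec.~7.4]{schrijver} in the following form.

\begin{duality}
Consider minimizing $\rho$ over $\rho\in\mathbb{R}$ and $\nu\in\mathbb{R}^{\C}_{\ge0}$, subject to finitely many constraints $\rho d_j\ge b_j+\sum_{\Gamma}\nu_\Gamma c_{j\Gamma}$.
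If this program is feasible and bounded below, then it attains its minimum $\rho^\star$, and there are numbers $v_j\ge0$ with
\begin{equation}\label{eq:duality}
\sum_j v_jd_j=1,\qquad \sum_j v_jb_j=\rho^\star,\qquad \sum_j v_jc_{j\Gamma}\ge0\quad\forall\,\Gamma\in\C.
\end{equation}
\end{duality}

In Proposition~\ref{prop:general}, we choose the program so that the three sums in \eqref{eq:duality} are the three sums in \eqref{eq:sums}.

\begin{proposition}\label{prop:general}
For every collaboration set $\C$, the linear program
\begin{equation}\label{opt:L}\tag{L}
L^\star=\min_{\rho\in\mathbb{R},\ \nu\in\mathbb{R}^{\C}_{\ge0}}\ \rho
\qquad{\rm s.t.}\qquad
\rho\, w(|S|)\ \ge\ w(|T|)+\sum_{\Gamma\in\C}\nu_\Gamma\Delta_\Gamma(S,T)\quad\forall\, S,T\subseteq N
\end{equation}
has an optimal solution, and $\poa_{\C}(\gee_n,w)=1/L^\star$.
Some $G\in\gee_n$ attains this value.
\end{proposition}

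\begin{proof}
\emph{1) The program has an optimum:}
Let $M=\max_y w(y)$.
Put $\nu_\Gamma=M/w(1)$ on singletons and $\nu_\Gamma=0$ elsewhere.
The constraints with $S=\emptyset$ then read $0\ge w(|T|)-M|T|$, which is true, and the others hold for large $\rho$ because $w(|S|)>0$.
The constraint $S=T=N$, where every $\Delta_\Gamma$ vanishes, forces $\rho\ge1$.
So there is an optimal solution $(L^\star,\nu^\star)$, and $L^\star\ge1$.

\emph{2) Every game obeys the bound:}
Let $a$ be a $\C$-equilibrium of $G\in\gee_n$ and let $a'$ maximize $W$.
Multiply the constraint $(S_r,T_r)$ by $v_r$ and sum over $r$.
By \eqref{eq:sums},
\[
L^\star W(a)\ \ge\ W(a')+\sum_{\Gamma\in\C}\nu^\star_\Gamma\big(W(a)-W(a'_\Gamma,a_{-\Gamma})\big)\ \ge\ W(a').
\]
Hence $\poa_{\C}(G,w)\ge1/L^\star$; the case $0/0$ is covered by $L^\star\ge1$.

\emph{3) A dual solution is a game attaining it:}
Duality gives a number $v_{(S,T)}\ge0$ for each constraint of \eqref{opt:L}.
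Take the pairs $(S,T)$ as resources with these values, and give agent $i$ the two actions
\[
a_i=\{(S,T)\mid i\in S\},\qquad a'_i=\{(S,T)\mid i\in T\}.
\]
The resource $r=(S,T)$ has $S_r=S$ and $T_r=T$.
By \eqref{eq:sums}, the relations \eqref{eq:duality} therefore say
\[
W(a)=1,\qquad W(a')=L^\star,\qquad W(a)\ge W(a'_\Gamma,a_{-\Gamma})\quad\forall\,\Gamma\in\C.
\]
In any deviation from $a$ by a group in $\C$, the agents who actually change action switch to $a'$, and they again form a group in $\C$.
So $a$ is a $\C$-equilibrium, and this game has $\poa_{\C}(G,w)\le1/L^\star$.
\end{proof}

\subsection{Groups of at Most $k$ Agents}\label{subsec:k}
Program \eqref{opt:L} is exponentially large, but for $\C=\C_{[k]}$ it collapses to the tractable program of~\cite{ferguson}.
To state the latter, let $\mathcal{I}=\{(e,x,o)\in\mathbb{Z}_{\ge0}^3\mid 1\le e+x+o\le n\}$ and
\begin{equation}
c_\zeta(e,x,o)=\binom{n}{\zeta}w(e+x)-\sum_{\substack{0\le\alpha\le e,\ 0\le\beta\le o\\ \alpha+\beta\le\zeta}}\binom{e}{\alpha}\binom{o}{\beta}\binom{n-e-o}{\zeta-\alpha-\beta}w(e+x+\beta-\alpha).
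\end{equation}

\begin{theorem}[{\cite[Sec.~III-B]{ferguson}}]\label{thm:spoa}
Let
\begin{equation}\label{opt:P}\tag{P$[k]$}
\begin{aligned}
P^\star(n,w,k)=\min_{\rho\in\mathbb{R},\ \nu_1,\ldots,\nu_k\ge0}\quad&\rho\\
{\rm s.t.}\quad&0\ge w(o+x)-\rho\, w(e+x)+\sum_{\zeta\in[k]}\nu_\zeta\, c_\zeta(e,x,o)\quad\forall\,(e,x,o)\in\mathcal{I}.
\end{aligned}
\end{equation}
Then $\spoa_k(\gee_n,w)=1/P^\star(n,w,k)$, and some $G\in\gee_n$ attains this value.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:general}, it suffices to show that $L^\star=P^\star$ when $\C=\C_{[k]}$.

\emph{1) Averaging the multipliers:}
Let $(\rho,\nu)$ be feasible for \eqref{opt:L}.
A permutation $\sigma$ of $N$ permutes $\C_{[k]}$ and satisfies $\Delta_{\sigma\Gamma}(\sigma S,\sigma T)=\Delta_\Gamma(S,T)$.
The constraint $(\sigma S,\sigma T)$ can thus be written
\[
\rho\, w(|S|)\ \ge\ w(|T|)+\sum_{\Gamma\in\C_{[k]}}\nu_{\sigma\Gamma}\,\Delta_\Gamma(S,T).
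\]
Averaging over all $\sigma$ shows that the same $\rho$ remains feasible when each $\nu_\Gamma$ is replaced by the mean of $\nu$ over groups of size $|\Gamma|$.
So we may impose $\nu_\Gamma=\nu_{|\Gamma|}$ in \eqref{opt:L} without changing its minimum.

\emph{2) Collecting terms:}
Fix $(S,T)$ and let $(e,x,o)=(|S\setminus T|,|S\cap T|,|T\setminus S|)$, so that $|S|=e+x$ and $|T|=o+x$.
There are $\binom{e}{\alpha}\binom{o}{\beta}\binom{n-e-o}{\zeta-\alpha-\beta}$ groups of size $\zeta$ with $\alpha$ members in $S\setminus T$ and $\beta$ members in $T\setminus S$.
Each has $|S\setminus\Gamma|+|T\cap\Gamma|=e+x+\beta-\alpha$.
The coefficient of $\nu_\zeta$ is therefore $\sum_{|\Gamma|=\zeta}\Delta_\Gamma(S,T)=c_\zeta(e,x,o)$, and constraint $(S,T)$ of \eqref{opt:L} is constraint $(e,x,o)$ of \eqref{opt:P}.
The pair $(\emptyset,\emptyset)$ gives only $0\ge0$, and the other pairs give exactly the triples in $\mathcal{I}$.
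Hence $L^\star=P^\star$.
\end{proof}

Two ingredients are shared with~\cite{ferguson}: duality, and the count in the last step, which accounts for the binomial coefficients in the statement.
The proof there additionally reduces to normalized two-action games, relaxes the equilibrium conditions, passes to a program over aggregated resource values, and proves that its feasible set is compact.
It also constructs the rings and verifies their equilibrium by a second count, over positions and orderings of the agents.
None of these steps is used above.
In particular, the equilibrium conditions of our worst-case game require no calculation, because they are the dual constraints themselves.

\section{Worst-Case Games}\label{sec:worst}
The results of this section are not needed for Theorem~\ref{thm:spoa}.

\subsection{Number of Resources}
The ring construction of~\cite{ferguson} uses $n\cdot n!$ resources for each triple in $\mathcal{I}$.
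Our worst-case game need not be symmetric, and Corollary~\ref{cor:small} shows that it can be much smaller.

\begin{corollary}\label{cor:small}
The value $\poa_{\C}(\gee_n,w)$ is attained by a game with at most $|\C|+1$ resources.
In particular, $\spoa_k(\gee_n,w)$ is attained with at most $\sum_{\zeta=0}^k\binom{n}{\zeta}$ resources.
\end{corollary}
\begin{proof}
The dual of \eqref{opt:L} maximizes $\sum v_{(S,T)}w(|T|)$ over $v\ge0$, subject to one equation and $|\C|$ inequalities.
With slack variables, it is a standard-form program with $|\C|+1$ equations, so it has an optimal basic solution with at most $|\C|+1$ nonzero entries.
Use this solution in step 3 of the proof of Proposition~\ref{prop:general} and delete the resources of value zero.
\end{proof}

\subsection{Covering Example}
As a check, take $n\ge2$ and $w(y)=1$ for all $y\ge1$.
Program \eqref{opt:L} can then be solved by hand, as we do in the appendix, and
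\begin{equation}\label{eq:cover}
\spoa_k(\gee_n,w)=\frac{n-1}{2n-k-1}.
\end{equation}
This rises from $1/2$ at $k=1$ to $1$ at $k=n$.
It is the ratio found by Filmus and Ward~\cite{filmus} for maximum coverage over a matroid under local search with improvements of size $k$.

\section{Conclusion}
We gave a short proof of the linear programming formula for the $k$-strong price of anarchy in resource allocation games.
With one multiplier per group, feasible points are efficiency guarantees and optimal dual solutions are worst-case games.
Symmetry among the agents serves only to make the program small.
For other collaboration sets, Proposition~\ref{prop:general} remains exact, and we leave open which of them admit an equivalent program of polynomial size.

\appendix
\noindent\emph{Proof of \eqref{eq:cover}:}
We exhibit a feasible point of \eqref{opt:L} and a matching game.

\emph{1) Multipliers:}
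Put $\nu_\Gamma=1/\binom{n-1}{k-1}$ when $|\Gamma|=k$ and $\nu_\Gamma=0$ otherwise.
The groups containing a given agent have total weight $1$.
Those containing one given agent and omitting another have total weight $\binom{n-2}{k-1}/\binom{n-1}{k-1}=\frac{n-k}{n-1}$.
Write $D=\sum_\Gamma\nu_\Gamma\Delta_\Gamma(S,T)$.

If $S=\emptyset\ne T$, then $\Delta_\Gamma$ is $-1$ when $\Gamma$ meets $T$ and $0$ otherwise, so $D\le-1$ and the constraint holds.
If $S\ne\emptyset$, then $\Delta_\Gamma$ is $1$ when $S\subseteq\Gamma$ and $T\cap\Gamma=\emptyset$, and $0$ otherwise.
In that case $D\le1$ for $T=\emptyset$, and $D\le\frac{n-k}{n-1}$ for $T\ne\emptyset$.
Hence $\rho=1+\frac{n-k}{n-1}=\frac{2n-k-1}{n-1}$ is feasible.

\emph{2) A matching game:}
Use the resources and actions from step 3 of the proof of Proposition~\ref{prop:general}.
Give value $1$ to each $(\{i\},\{j\})$ with $i\ne j$, value $n-k$ to each $(\emptyset,\{j\})$, and value $0$ to the rest.
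A group of size $\zeta\le k$ that switches to $a'$ lowers the welfare by $\zeta(n-\zeta)-\zeta(n-k)\ge0$, so $a$ is a $k$-strong Nash equilibrium.
Finally, $W(a)=n(n-1)$ and $W(a')=n(2n-k-1)$.
\hfill$\square$

\end{document}
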